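\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{Spt}

\title{On the Three-Dimensionality of Anomalous Dissipation Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that anomalous dissipation is necessarily three-dimensional when the absolute third-order structure function scales as in the four-fifths law. The main result is a local inequality for the Navier--Stokes equations. Up to logarithms, it bounds the full dissipation by a power of any one of several partial dissipations: those given by the derivatives in one direction, the gradient of one component, the strain in one plane, or two components of the vorticity. Intermittency is allowed. This is a non-degeneracy form of Kolmogorov's hypothesis of local isotropy. It implies that these surrogates have the same dimension as the true dissipation and, under K41 or $\beta$-model scaling, that the limiting dissipation tensors have full rank. It also implies that, at Onsager-critical regularity, extra smoothness in a single direction excludes anomalous dissipation. Finally, bounded unforced flows with a continuous symmetry, including axisymmetric flows with swirl, have no anomalous dissipation under a uniform Besov bound of any order above $3/10$, which is below Onsager's exponent.
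\end{abstract}

\maketitle

\noindent\textbf{MSC (2020):} 35Q30 - 76D05 - 76F02 - 76F05.

\section{Introduction}

Consider the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u^\nu+(u^\nu\cdot\nabla)u^\nu=-\nabla p^\nu+\nu\Delta u^\nu\\
\dv u^\nu=0
\end{array}\right.\qquad\text{in }\R^3\times(0,T],
\end{equation}
with viscosity $\nu\in(0,\frac12]$. According to the zeroth law of turbulence, the dissipation does not disappear as $\nu\to0$. Its weak limits
\[
\eps:=\lim_{\nu\to0}\nu|\nabla u^\nu|^2
\]
are the \emph{anomalous dissipation measures}. When the velocities converge strongly, $\eps$ is the defect in the local energy balance of the limiting Euler solution \cite{DR}. Write $\delta_hu(x,t)=u(x+h,t)-u(x,t)$. We say that \eqref{B} holds if, for every compact $K\subset\R^3\times(0,T]$ and uniformly in $\nu$,
\begin{equation}\label{B}\tag{$B_\sigma$}
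\int_K|\delta_hu^\nu|^3\le C_K|h|^{3\sigma}\qquad\forall\,|h|\le1 .
\end{equation}
Onsager's theorem \cite{O49,CET,DE} says that $\eps=0$ if $\sigma>\frac13$. The borderline value $\sigma=\frac13$ is the one suggested by Kolmogorov's four-fifths law. Unlike the other exponents of the 1941 theory (K41), it is believed to survive intermittency \cite{F}.

Kolmogorov's theory \cite{K41} has a second postulate, \emph{local isotropy}: the small scales have no preferred direction, whatever the large scales look like. This postulate is also what makes $\eps$ observable. Most experiments record only a few of the nine velocity derivatives and, following Taylor \cite{T35}, use them as a \emph{surrogate} for the dissipation. The fractal dimension $2.87$ reported by Meneveau and Sreenivasan \cite{MS} was obtained in this way. Whether surrogates reproduce the geometry of the true dissipation has been debated since \cite{HOY,CGS}.

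De Rosa, Drivas and Inversi \cite{DDI} proved that, for bounded solutions, $\eps$ cannot concentrate on a space-time set of dimension less than three. With Isett \cite{DDII}, they refined this bound in terms of Besov regularity. These results come from the inviscid energy balance, and \cite{DDII} leaves open whether the viscous origin of $\eps$ imposes further geometric restrictions. Known examples give no hint of isotropy. The planar Euler solutions of Giri and Radu \cite{GR} fail to conserve energy in $C^\sigma$ for every $\sigma<\frac13$. The forced Navier--Stokes solutions of \cite{BDL,BCCDS} dissipate anomalously and do not depend on $x_3$, and those of \cite{BCCDS} satisfy \eqref{B} with $\sigma$ arbitrarily close to $\frac13$.

In this paper we show that viscosity does impose such a restriction. If $\sigma=\frac13$, then no direction, no velocity component and no plane can be left out of the dissipation, in any region of space-time. We first state the main inequality, then its consequences for surrogates, and then its consequences for Onsager's theorem.

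\subsection{A weak form of local isotropy}

\begin{definition}[Admissible families]
A family $\{u^\nu\}$ of mild solutions of \eqref{NS} on $\R^3\times[0,T]$ is admissible if $\sup_\nu\|u^\nu\|_{L^\infty}<\infty$.
\end{definition}

This covers uniformly bounded solutions that are periodic in space or have finite energy. Such solutions are smooth for $t>0$. No convergence of $u^\nu$ is assumed. We write $A=\nabla u$, with $A_{ij}=\partial_ju_i$, and set $S=\frac12(A+A^t)$ and $\omega=\curl u$. The vortex stretching term is $(\omega\cdot\nabla)u=A\omega$.

\begin{definition}[Surrogates]\label{d:sur}
Let $e$ be a unit vector and $P=I-e\otimes e$. A surrogate is any one of the five quadratic forms $q=q(A,e)$ given by
\[
|Ae|^2,\qquad |A^te|^2,\qquad |Se|^2,\qquad |PSP|^2,\qquad|\omega\times e|^2 .
\]
\end{definition}

For $e=e_3$ these are $|\partial_3u|^2$, $|\nabla u_3|^2$, the square of one column of the strain, the square of the horizontal strain, and $\omega_1^2+\omega_2^2$. Each is at most $C|\nabla u|^2$, and each vanishes on some non-trivial shear flow. So the reverse inequality can only come from the dynamics. Unmarked integrals are over space-time.

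\begin{theorem}[Three-dimensionality]\label{t:main}
Let $\{u^\nu\}$ be admissible and satisfy \eqref{B} for some $\sigma\in(0,\frac13]$. Let $\varphi\in C_c^\infty(\R^3\times(0,T];[0,1])$, let $e$ be a smooth unit vector field near $\spt\varphi$, and let $q$ be a surrogate. Then, with constants independent of $\nu$,
\begin{align}
\Big(\nu\int\varphi^2|\nabla u^\nu|^2\Big)^{2}&\lesssim\frac{|\log\nu|^{5/2}}{\nu^{1-3\sigma}}\Big(\nu\int\varphi\,|(\omega^\nu\cdot\nabla)u^\nu|+\nu^{1/2}\Big),\label{main1}\\
\Big(\nu\int\varphi^2|\nabla u^\nu|^2\Big)^{16}&\lesssim\frac{|\log\nu|^{25}}{\nu^{10(1-3\sigma)}}\Big(\nu\int\varphi^2\,q(\nabla u^\nu,e)+\nu\Big).\label{main2}
\end{align}
In particular, suppose that $\sigma=\frac13$, that $\nu|\nabla u^\nu|^2\rightharpoonup\eps$ along a sequence, and that $O$ is an open set with $\eps(O)>0$. Then, for every surrogate $q$ and every smooth unit field $e$ on $O$, along that sequence
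\[
\liminf_{\nu\to0}\ |\log\nu|^{25}\;\nu\int_Oq(\nabla u^\nu,e)>0 .
\]
\end{theorem}

Inequality \eqref{main1} is a rigorous version of Taylor's view that dissipation is caused by vortex stretching \cite{T38}. When $\sigma=\frac13$, it says that anomalous dissipation requires stretching of size $\nu^{-1}$ in $L^1$, up to logarithms. This is the largest size that the energy inequality allows.

Theorem \ref{t:main} is a special case of Theorem \ref{t:general}, an a priori inequality for every smooth solution. That statement is local, allows external forces, and assumes neither a uniform bound on the velocity nor any information on the pressure. It also lets $e$ depend on $\nu$ and vary on lengths down to almost the Kolmogorov scale $\nu^{3/4}$.

The proof has two steps. First, we show that each component of the vorticity is controlled by the $L^1$ norm of its own stretching term. For this we use the truncated vorticity estimates introduced by Constantin \cite{C90} and Lions \cite{L}, see also \cite{VY}. They place the vorticity gradient in weak $L^{4/3}$, and interpolation of this bound with \eqref{B} at $\sigma=\frac13$ lands exactly in weak $L^2$. The usual enstrophy balance would not serve, because its production term is cubic in $\nabla u$ and can be dominated by rare events that dissipate nothing. Second, the stretching term has a triangular structure, so that smallness passes from a surrogate to $\omega\cdot e$, and from there to the whole gradient. Structure of this kind underlies the one-direction and vorticity-direction regularity criteria at fixed viscosity \cite{CC,CF,KZ}. To our knowledge it has not been used for anomalous dissipation before.

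\subsection{The dimension seen by a surrogate}

Experiments count boxes at a resolution that improves with the Reynolds number. Fix $\gamma>0$ and divide space-time into a grid of cubes of side $r=\nu^\gamma$. For a family of non-negative densities $\mu^\nu$, let $\dim_\gamma(\mu^\nu)$ be the infimum of the numbers $D\ge0$ with the following property. For every compact $K\subset\R^3\times(0,T]$ there is $\delta>0$ such that, for all small $\nu$, some union $Z^\nu$ of at most $r^{-D}$ cubes satisfies $\int_{K\setminus Z^\nu}\mu^\nu\le\nu^\delta$.

\begin{theorem}[Equality of dimensions]\label{t:dim}
Let $\{u^\nu\}$ be admissible and satisfy \eqref{B} for every $\sigma<\frac13$. Then, for every surrogate $q$, every smooth unit field $e$ and every $\gamma\in(0,\frac12)$,
\[
\dim_\gamma\big(\nu\, q(\nabla u^\nu,e)\big)=\dim_\gamma\big(\nu|\nabla u^\nu|^2\big).
\]
\end{theorem}

The range $\gamma<\frac12$ covers the resolutions coarser than the Taylor microscale. The logarithms in Theorem \ref{t:main} account for the many vorticity levels that a multifractal flow may use. They disappear when the scaling exponents are affine, and we then obtain a structure theorem for the limit measure.

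\begin{theorem}[Full rank]\label{t:rank}
Let $\{u^\nu\}$ be admissible, let $\kappa\in[0,1]$ and let $1\le p_1<3<p_2<\infty$. Suppose that, for every compact $K\subset\R^3\times(0,T]$ and uniformly in $\nu$,
\begin{equation}\label{beta}
\int_K|\delta_hu^\nu|^p\lesssim|h|^{\zeta_p},\qquad\zeta_p=\kappa+\frac{p(1-\kappa)}3,\qquad p\in\{p_1,p_2\},\quad|h|\le1 .
\end{equation}
Take a sequence $\nu\to0$ along which $\nu\nabla u^\nu\otimes\nabla u^\nu$ converges weakly as measures. For a surrogate $q$, let $\bar q(z,e)$ be the density of $\lim\nu\, q(\nabla u^\nu,e)$ with respect to $\eps$, chosen continuous in the unit vector $e$. Then
\[
\min_{|e|=1}\bar q(z,e)>0\qquad\text{for $\eps$-a.e. }z .
\]
In particular, the limit of every surrogate is mutually absolutely continuous with $\eps$. Moreover, the limits of $\nu A^tA$, $\nu AA^t$ and $\nu S^2$ have positive definite densities with respect to $\eps$.
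\end{theorem}

The case $\kappa=0$ is K41 scaling. The case $\kappa>0$ is the $\beta$-model \cite{FSN}, in which the dissipation has codimension $\kappa$. In all these cases the surrogates have the same concentration sets as $\eps$, and hence the same Hausdorff dimension in the sense of \cite{DDI}.

\subsection{Onsager's theorem in one direction}

\begin{theorem}[One direction suffices]\label{t:onsager}
Let $\{u^\nu\}$ be admissible and satisfy \eqref{B} for some $\sigma\in(0,\frac13]$. Let $s\in(\frac13,1]$ be such that
\begin{equation}\label{range}
\frac{3s-1}{4-2s}>10(1-3\sigma).
\end{equation}
Suppose that one of the following quantities is $O(\ell^s)$ in $L^3_{\rm loc}(\R^3\times(0,T])$ for $\ell\in(0,1]$, uniformly in $\nu$:
\begin{itemize}
\item[(i)] the increment $\delta_{\ell e}u^\nu$, for one fixed unit vector $e$;
\item[(ii)] the increments $\delta_{\ell e_j}u^\nu\cdot e$, $j=1,2,3$, of one fixed component;
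\item[(iii)] the longitudinal increments $\delta_{\ell a}u^\nu\cdot a$, for three pairwise non-parallel unit vectors $a$ in one plane.
\end{itemize}
Then $\nu|\nabla u^\nu|^2\to0$ in $L^1_{\rm loc}(\R^3\times(0,T])$.
\end{theorem}

When $\sigma=\frac13$, any $s>\frac13$ is allowed. So a flow that obeys the zeroth law and $(B_{1/3})$ has third-order exponent exactly one in each direction and for each component. When $s=1$, condition \eqref{range} reads $\sigma>\frac3{10}$. The corresponding energy conservation statement for weak Euler solutions is false, as \cite{GR} shows. It is thus an effect of viscosity, unlike the anisotropic Euler criteria of \cite{WWY,CP}.

\begin{theorem}[Symmetric flows]\label{t:sym}
Let $\{u^\nu\}$ be admissible and invariant under a fixed non-trivial one-parameter group of rigid motions. That is, let the flows be independent of one variable, or axisymmetric, or helical, with arbitrary swirl. If \eqref{B} holds for some $\sigma>\frac3{10}$, then $\nu|\nabla u^\nu|^2\to0$ in $L^1_{\rm loc}(\R^3\times(0,T])$.
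\end{theorem}

Energy conservation beyond Onsager's threshold was known for inviscid limits of planar flows \cite{CLNS,DP,BLL} and of axisymmetric flows without swirl \cite{NoS}. In those settings the vorticity is essentially a transported scalar. Theorem \ref{t:sym} shows that the force cannot be removed from the nearly critical examples of \cite{BCCDS} while keeping the symmetry and the uniform bounds. A bounded unforced example of Kolmogorov turbulence must break every continuous symmetry.

We stress the limits of these results. They give non-degeneracy of the dissipation, not the exact equalities of isotropy. They do not construct anomalous dissipation, and \eqref{B} is a hypothesis. We do not claim that the exponents $16$, $25$ and $\frac3{10}$ are optimal, although Appendix \ref{s:force} shows that some logarithm is needed in Theorem \ref{t:general}. Finally, we do not treat the single-wire surrogate $(e\cdot Ae)^2$ used in \cite{MS}. We need either all three components along the wire, or longitudinal derivatives in three coplanar directions. The single-entry problem, an inviscid counterpart of the one studied in \cite{CT}, remains open.

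\section{Analytic and algebraic tools}\label{s:tools}

Let $\Omega\subset\R^3$ be a ball, let $Q=\Omega\times(t_0,T]$, and let $K\subset Q$ be compact. The set $K$ may meet $\{t=T\}$. Given a smooth divergence-free field $u$ on $Q$, set
\[
D_t=\partial_t+u\cdot\nabla,\qquad L=D_t-\nu\Delta .
\]
All norms are taken in space-time, and compactly supported functions are extended by zero.

\subsection{Truncation estimate}

We write $\|g\|_{4/3,\infty}=\sup_{\mu>0}\mu\,|\{|g|>\mu\}|^{3/4}$, and we use the following standard facts \cite[Chapter 1]{G}. This quantity is equivalent to a norm, so Minkowski's integral inequality holds for it up to a constant. On sets of finite measure it controls the $L^1$ norm and is controlled by the $L^2$ norm. By Marcinkiewicz interpolation, the Riesz transforms in $x$ are bounded with respect to it. The next lemma is a form of the estimate in \cite{C90,L}.

\begin{lemma}\label{l:trunc}
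Let $f\in C^\infty(Q)$, and let $\chi\in C_c^\infty(Q;[0,1])$ equal $1$ near $K$. Then
\[
\|\one_K\nabla f\|_{4/3,\infty}^2\lesssim\frac{\Gamma}{\nu}\|f\|_{L^2(K)},\qquad\Gamma:=\int\Big(\chi|Lf|+|f|\,|D_t\chi+\nu\Delta\chi|\Big),
\]
with an absolute constant. If $\spt f\subset K$, then $\Gamma=\|Lf\|_{L^1}$.
\end{lemma}

\begin{proof}
For $\lambda>0$, define $\eta$ by $\eta(0)=0$ and $\eta'(y)=\max(-\lambda,\min(y,\lambda))$. Then $0\le\eta(y)\le\lambda|y|$ and, almost everywhere,
\[
\nu\one_{\{|f|<\lambda\}}|\nabla f|^2=\eta'(f)Lf-L\eta(f).
\]
Multiply by $\chi$ and integrate by parts. The boundary term at $t=T$ has a favorable sign, so
\[
\nu\int_{K\cap\{|f|<\lambda\}}|\nabla f|^2\le\lambda\Gamma .
\]
By Chebyshev's inequality, for every $\mu>0$,
\[
|K\cap\{|\nabla f|>\mu\}|\le\frac{\|f\|^2_{L^2(K)}}{\lambda^2}+\frac{\lambda\Gamma}{\nu\mu^2}.
\]
Optimizing in $\lambda$ gives the bound $2(\|f\|_{L^2(K)}\Gamma/\nu)^{2/3}\mu^{-4/3}$.
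\end{proof}

\subsection{The structure of vortex stretching}

\begin{lemma}\label{l:alg}
Let $A$ be a traceless $3\times3$ matrix with symmetric part $S$, and define $\omega$ by $(A-A^t)x=\omega\times x$. Let $|e|=1$ and $P=I-e\otimes e$. If $w$ is any of $Ae$, $A^te$, $Se$, then
\begin{equation}\label{alg1}
e\cdot A\omega=w\cdot\omega,\qquad e\cdot Ae=w\cdot e .
\end{equation}
Moreover,
\begin{equation}\label{alg2}
|\omega\cdot e|\lesssim|PAP|,\qquad|PA\omega|\lesssim|PAP|\,|A| ,
\end{equation}
and the cofactor matrix $\mathsf C=\cof A$ satisfies
\begin{align}
|A|^2&=|\omega|^2-2\tr\mathsf C,\label{alg3}\\
|PAP|^2&=(e\cdot Ae)^2+(\omega\cdot e)^2-2\,e\cdot\mathsf Ce=2|PSP|^2-(e\cdot Ae)^2+2\,e\cdot\mathsf Ce,\label{alg4}\\
|Ae|^2+|A^te|^2&=|\omega\times e|^2-2\,P:\mathsf C .\label{alg5}
\end{align}
\end{lemma}

\begin{proof}
Since $\omega\times\omega=0$, we have $A\omega=A^t\omega=S\omega$. This gives \eqref{alg1}.

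For the rest, rotate so that $e=e_3$. Then $PAP$ is the upper left $2\times2$ block $B$ of $A$, and
\[
\omega\cdot e=A_{21}-A_{12},\qquad\tr B=-A_{33},\qquad\det B=\mathsf C_{33}.
\]
Since $PA\omega=PAP\omega+(\omega\cdot e)PAe$, we obtain \eqref{alg2}. Identity \eqref{alg3} follows from $|A|^2=|\omega|^2+\tr A^2$ and $\tr A^2=-2\tr\mathsf C$. The two identities in \eqref{alg4} are
\[
|B|^2=(\tr B)^2+(B_{21}-B_{12})^2-2\det B=\tfrac12|B+B^t|^2-(\tr B)^2+2\det B .
\]
Finally, $|\omega\times e|^2=|Ae|^2+|A^te|^2-2(A^2)_{33}$, and
\[
(A^2)_{33}=A_{13}A_{31}+A_{23}A_{32}+A_{33}^2=-\mathsf C_{11}-\mathsf C_{22}.
\]
This proves \eqref{alg5}.
\end{proof}

\section{The a priori inequality}\label{s:general}

We now fix $\nu\in(0,\frac12]$ and prove a general form of Theorem \ref{t:main}. Let $u$ be a smooth solution in $Q$ of the Navier--Stokes equations with an external force $F$, so that
\begin{equation}\label{vort}
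L\omega=A\omega+\curl F .
\end{equation}
Assume that $\int_Q(|u|^2+\nu|\nabla u|^2)\le E$, and set
\[
M:=1+\sup_{h\ne0}\frac1{|h|}\int_{Q\cap(Q-h)}|\delta_hu|^3,\qquad J:=\log\big(3+\|\omega\|_{L^\infty(K)}\big),
\]
where $h$ ranges over spatial translations. Fix $r_0\in(0,1]$ such that the spatial $2r_0$-neighborhood of $K$ lies in $Q$. Let $r\in(0,r_0]$. Let $\varphi\in C^\infty(Q;[0,1])$ be supported in $K$, and let $e$ be a smooth unit vector field near $\spt\varphi$, with
\begin{equation}\label{weights}
|\nabla^k\varphi|+|\nabla^ke|\le r^{-k}\quad\text{on }\spt\varphi,\qquad k=1,2 .
\end{equation}
We write $\av g:=\nu\int\varphi^2g$, and we collect the errors in
\[
R:=\frac{\nu^{3/2}}{r^2}+\nu\int\big(|D_t\varphi|^2+\varphi^2|D_te|^2\big)+\Big(\nu\int_Q|\curl F|\Big)^2 .
\]
In this section the implicit constants depend only on $Q$, $K$, $r_0$ and $E$. In particular $\av{|A|^2}\lesssim1$.

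\begin{theorem}\label{t:general}
For every surrogate $q=q(A,e)$,
\begin{align}
\av{|A|^2}^2&\lesssim J^{5/2}M\Big(\nu\int\varphi|A\omega|+R^{1/2}\Big),\label{gen1}\\
\av{|A|^2}^{16}&\lesssim J^{25}M^{10}\big(\av q+R\big).\label{gen2}
\end{align}
\end{theorem}

The theorem rests on the following estimate for the level sets of one vorticity component. Given a constant unit vector $a$ and a field $c\in\{\varphi a,\ \varphi e,\ \varphi Pa\}$, set
\[
X_c:=\nu\int|c\cdot\omega|^2,\qquad Y_c:=M\Big(\nu\int|c\cdot A\omega|+R^{1/2}\Big),\qquad\lambda_0:=(Mr^{-2})^{1/3}\ge1 .
\]
The definition of $R$ gives
\begin{equation}\label{low}
\nu\lambda_0^2\le(MR)^{2/3}.
\end{equation}

\begin{proposition}\label{p:levels}
If $\nu\int_Q|\curl F|\le1$, then
\begin{equation}\label{gradom}
\|\one_K\nabla\omega\|_{4/3,\infty}\lesssim\nu^{-5/4}.
\end{equation}
If $R\le1$, then for every $\lambda>0$
\begin{equation}\label{levels}
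\nu\lambda^2\,|\{|c\cdot\omega|>\lambda\}|\lesssim X_c^{1/5}Y_c^{2/5}+\frac{\nu\lambda_0^3}{\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:trunc} to each component of $\omega$, with a fixed cutoff $\chi$. By \eqref{vort},
\[
\Gamma\lesssim\|A\|_{L^2}^2+\|\curl F\|_{L^1}+\|\omega\|_{L^2}\big(1+\|u\|_{L^2}\big)\lesssim\nu^{-1}.
\]
Since $\|\omega\|_{L^2}\lesssim\nu^{-1/2}$, this proves \eqref{gradom}.

Now let $R\le1$, so that \eqref{gradom} holds, and put $f=c\cdot\omega$. Then
\[
Lf=c\cdot A\omega+c\cdot\curl F+(D_tc-\nu\Delta c)\cdot\omega-2\nu\sum_k\partial_kc\cdot\partial_k\omega .
\]
We have $|c|\le1$, $|\nabla^kc|\lesssim r^{-k}$ for $k=1,2$, and $\nu\int|D_tc|^2\lesssim R$. Hence
\begin{gather*}
\nu\int|c\cdot\curl F|+\nu\int|D_tc||\omega|\lesssim R^{1/2},\\
\nu^2\int|\Delta c||\omega|\lesssim\frac{\nu^{3/2}}{r^2}\le R^{1/2},\qquad
\nu^2\int|\nabla c||\nabla\omega|\lesssim\frac{\nu^{3/4}}{r}\le R^{1/2},
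\end{gather*}
where the last estimate uses \eqref{gradom}. Thus $\nu\|Lf\|_{L^1}\lesssim Y_c/M$. Lemma \ref{l:trunc} then shows that $G:=\|\nabla f\|_{4/3,\infty}$ satisfies
\begin{equation}\label{G}
G^2\lesssim\nu^{-5/2}X_c^{1/2}\,Y_c/M .
\end{equation}
We may assume $G>0$, since otherwise $f=0$.

Let $\rho_\ell$ be a standard spatial mollifier supported in $B_\ell$, with $\ell\le r$, and let $f_\ell=f*\rho_\ell$. Minkowski's inequality gives $\|f-f_\ell\|_{4/3,\infty}\lesssim\ell G$. Integrating by parts, we also have
\[
f_\ell(x)=\int_{\R^3}\curl_y\big(\rho_\ell(x-y)c(y)\big)\cdot\big(u(y)-u(x)\big)\,dy .
\]
The kernel is bounded by $C\ell^{-4}$ and supported in $|x-y|\le\ell$, so $\|f_\ell\|_{L^3}^3\lesssim M\ell^{-2}$. Therefore
\begin{equation}\label{split}
|\{|f|>\lambda\}|\lesssim\Big(\frac{\ell G}{\lambda}\Big)^{4/3}+\frac{M}{\ell^2\lambda^3}\qquad\forall\,\ell\le r .
\end{equation}
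The two terms are equal at $\ell_*=(M\lambda^{-5/3}G^{-4/3})^{3/10}$, and their common value is $G^{4/5}M^{2/5}\lambda^{-2}$. Taking $\ell=\min(\ell_*,r)$ in \eqref{split} gives
\[
\lambda^2|\{|f|>\lambda\}|\lesssim G^{4/5}M^{2/5}+\frac{M}{r^2\lambda}.
\]
By \eqref{G} we have $\nu G^{4/5}M^{2/5}\lesssim X_c^{1/5}Y_c^{2/5}$, and \eqref{levels} follows.
\end{proof}

The cofactor terms in Lemma \ref{l:alg} are null Lagrangians, so they contribute only errors.

\begin{lemma}\label{l:null}
If $\Psi$ is one of $I$, $e\otimes e$, $P$, then $\big|\av{\Psi:\cof A}\big|\lesssim(MR)^{1/3}$.
\end{lemma}

\begin{proof}
With summation over repeated indices, $(\cof A)_{ij}=\frac12\epsilon_{ikl}\epsilon_{jmn}\partial_mu_k\,\partial_nu_l$. In the first factor write $u=u_r+(u-u_r)$, where $u_r=u*\rho_r$, and integrate by parts in the term containing $u-u_r$. Since $\epsilon_{jmn}\partial_m\partial_nu_l=0$ and $|\nabla(\varphi^2\Psi)|\lesssim r^{-1}$, we get
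\[
\big|\av{\Psi:\cof A}\big|\lesssim\nu\Big(\|\nabla u_r\|_{L^2(K)}+r^{-1}\|u-u_r\|_{L^2(K)}\Big)\|A\|_{L^2}.
\]
By H\"older's inequality and the definition of $M$, the bracket is at most $CM^{1/3}r^{-2/3}$. The right-hand side is then at most $C(M\nu^{3/2}r^{-2})^{1/3}\le C(MR)^{1/3}$.
\end{proof}

The next lemma passes from single vorticity components to the whole gradient. We state it with a general exponent because it is used twice.

\begin{lemma}\label{l:chain}
Let $R\le1$, $n\ge1$ and $N\ge1$. Suppose that $(MR)^{n/3}\le NR$ and that
\begin{equation}\label{hyp}
X_c^n\le N\Big[\Big(\nu\int|c\cdot A\omega|\Big)^2+R\Big]
\end{equation}
for $c=\varphi e$ and for $c=\varphi Pe_j$, $j=1,2,3$. Then, for every surrogate $q$,
\[
\av{|A|^2}^{n^2}\lesssim N^{n+1}\big(\av q+R\big),
\]
with a constant that also depends on $n$.
\end{lemma}

\begin{proof}
Put $\mathcal N=(MR)^{1/3}$, so that $\mathcal N^n\le NR$. We will repeatedly use that $R$ and the averages of quadratic expressions in $A$ are bounded. Let $w$ be any of $Ae$, $A^te$, $Se$. From \eqref{hyp}, \eqref{alg1}, \eqref{alg2} and the Cauchy--Schwarz inequality,
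\begin{align}
\av{(\omega\cdot e)^2}^n&\lesssim N\big(\av{|w|^2}+R\big),\label{c1}\\
\av{|P\omega|^2}^n&\lesssim N\big(\av{|PAP|^2}+R\big).\label{c2}
\end{align}
By \eqref{alg3} and Lemma \ref{l:null},
\begin{equation}\label{c3}
\av{|A|^2}\lesssim\av{|P\omega|^2}+\av{(\omega\cdot e)^2}+\mathcal N .
\end{equation}
Since $|\omega\cdot e|\lesssim|PAP|$, estimates \eqref{c2} and \eqref{c3} give
\begin{equation}\label{c4}
\av{|A|^2}^n\lesssim N\big(\av{|PAP|^2}+R\big).
\end{equation}
By \eqref{alg4}, \eqref{alg1} and Lemma \ref{l:null}, we have both
\[
\av{|PAP|^2}\lesssim\av{|w|^2}+\av{(\omega\cdot e)^2}+\mathcal N\qquad\text{and}\qquad\av{|PAP|^2}\lesssim\av{|PSP|^2}+\mathcal N .
\]
Together with \eqref{c1}, these show that $\av{|PAP|^2}^n\lesssim N(\av q+R)$ for each of the first four surrogates. Raising \eqref{c4} to the power $n$ proves the claim for them.

It remains to treat $q=|\omega\times e|^2=|P\omega|^2$. By \eqref{alg5} and Lemma \ref{l:null}, $\av{|Ae|^2}\lesssim\av q+\mathcal N$. Then \eqref{c1} with $w=Ae$ and \eqref{c3} give
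\[
\av{|A|^2}^n\lesssim N\big(\av q+\mathcal N+R\big).
\]
Raising this to the power $n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Since $M,J\ge1$, both inequalities are trivial when $MR\ge1$. Assume $MR\le1$, so that $R\le1$. Write $X_c$ as the integral of $2\nu\lambda|\{|c\cdot\omega|>\lambda\}|$ over $0<\lambda\le\|\omega\|_{L^\infty(K)}$. Bound the measure by $|K|$ for $\lambda\le\lambda_0$, and use \eqref{levels} for $\lambda>\lambda_0$. As $\lambda_0\ge1$, we obtain
\[
X_c\lesssim JX_c^{1/5}Y_c^{2/5}+\nu\lambda_0^2 .
\]
By \eqref{low}, $\nu\lambda_0^2\le(MR)^{1/2}\le Y_c^{1/2}$. Absorbing the factor $X_c^{1/5}$ by Young's inequality gives
\begin{equation}\label{Xc}
X_c^2\lesssim J^{5/2}Y_c .
\end{equation}
Take $c=\varphi e_j$ and sum over $j$. Then \eqref{gen1} follows from \eqref{alg3} and Lemma \ref{l:null}, because $(MR)^{2/3}\le MR^{1/2}$.

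The square of \eqref{Xc} is \eqref{hyp} with $n=4$ and $N=CJ^5M^2$. Moreover $(MR)^{4/3}\le MR\le NR$. So Lemma \ref{l:chain} gives \eqref{gen2}.
\end{proof}

\begin{remark}[Tubes and sheets]
Without forcing, $R$ is small as soon as $\varphi$ and $e$ vary on lengths much larger than $\nu^{3/4}$ and, along trajectories, on times much longer than $\nu^{1/2}$. These are the Kolmogorov length and time. Suppose that $M$ and $J$ are $\nu^{-o(1)}$, and that $R$ is bounded by a positive power of $\nu$. Then \eqref{gen2} shows that anomalous dissipation cannot be carried by structures that are slender along $e$, in the sense that $\av{|Ae|^2}$ is also bounded by a positive power of $\nu$. The same holds for structures whose vorticity is aligned with $\pm e$ to that accuracy.

A scaling check is provided by the core of a Burgers vortex with strain $\alpha$ and circulation $\Gamma_0\gg\nu$. Per unit length and time, the dissipation, the constant $M$ and the stretching $\nu\int|A\omega|$ have orders $\alpha\Gamma_0^2$, $\alpha\Gamma_0^3/\nu$ and $\nu\alpha\Gamma_0$. The square of the first equals the product of the other two, as in \eqref{gen1}.
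\end{remark}

\section{The inviscid limit}\label{s:limit}

In this section $\{u^\nu\}$ is admissible and $F=0$. We often drop the superscript $\nu$. Implicit constants may depend on the family and on the compact sets involved, but never on $\nu$.

\begin{lemma}\label{l:basic}
Let $t_0>0$, let $Q=\Omega\times(t_0,T]$ and let $K\subset Q$ be compact. The following hold.
\begin{itemize}
\item[(i)] $\nu\int_{B_\rho(x)\times[t_0,T]}|\nabla u|^2\lesssim\rho^2+\nu\rho$ for all $x\in\R^3$ and $\rho\le1$. In particular we may take $E\lesssim1$.
\item[(ii)] $|\nabla u|\lesssim\nu^{-1}$ on $\R^3\times[t_0,T]$. In particular $J\lesssim|\log\nu|$.
\item[(iii)] $\|\one_K\nabla^2u\|_{4/3,\infty}\lesssim\nu^{-5/4}$.
\item[(iv)] If \eqref{B} holds with $\sigma\le\frac13$, then $M\lesssim\nu^{3\sigma-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U=\sup_\nu\|u^\nu\|_{L^\infty}$. The pressure of a bounded mild solution is a double Riesz transform of $u\otimes u$, so $\|p(t)\|_{BMO}\lesssim U^2$. As in \cite{DDI}, test the local energy equality with a cutoff at scale $\rho$ in space, multiplied by a fixed cutoff in time. After subtracting from $p(t)$ its mean on $B_{2\rho}(x)$, the time derivative, flux and viscous terms are $O(\rho^3)$, $O(\rho^2)$ and $O(\nu\rho)$. This proves (i).

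A mild solution with unit viscosity and $|u|\le U$ satisfies $|\nabla u(t)|\le CUt^{-1/2}$ for $t\le cU^{-2}$ \cite[Proposition 4.1]{KNSS}. Rescaling and translating in time gives $|\nabla u(t)|\lesssim U(\nu t)^{-1/2}+U^2/\nu$, which is (ii).

For (iii), take a fixed cutoff $\chi$ equal to $1$ near $K$. The second derivatives of $\chi u$ are Riesz transforms of $\nabla\curl(\chi u)$ and $\nabla\dv(\chi u)$. These are pointwise bounded by $C(|\nabla\omega|+|\nabla u|+|u|)\one_{\spt\chi}$. So (iii) follows from (i) and from \eqref{gradom} applied on $\spt\chi$.

For (iv), use boundedness when $|h|\ge1$, and \eqref{B} when $\nu\le|h|\le1$. When $|h|\le\nu$, parts (i) and (ii) give $\int_Q|\delta_hu|^3\lesssim|h|^3\nu^{-2}\le|h|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $Q\supset K=\spt\varphi$, and choose $r$ independent of $\nu$ such that \eqref{weights} holds. Since $u$ is bounded, $R\lesssim\nu$. Theorem \ref{t:general} and Lemma \ref{l:basic} now give \eqref{main1} and \eqref{main2}. For the last assertion, choose $\varphi$ supported in $O$ with $\int\varphi^2\,d\eps>0$.
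\end{proof}

\subsection{Surrogates}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Since $q\lesssim|\nabla u|^2$, we have $\dim_\gamma(\nu q)\le\dim_\gamma(\nu|\nabla u|^2)$. For the converse, let $D>\dim_\gamma(\nu q)$ and let $K$ be compact. Fix a cutoff $\chi$ equal to $1$ on $K$, with compact support $K'\subset\R^3\times(0,T]$. There are $\delta>0$ and unions $Z^\nu$ of at most $r^{-D}$ cubes of side $r=\nu^\gamma$ such that $\nu\int_{K'\setminus Z^\nu}q\le\nu^\delta$.

Let $\widetilde Z^\nu$ be the union of the cubes that touch $Z^\nu$. It contains at most $3^4r^{-D}$ cubes. Choose a smooth $\psi$ with values in $[0,1]$ that vanishes on $Z^\nu$, equals $1$ outside $\widetilde Z^\nu$, and satisfies $|\nabla_{x,t}^k\psi|\lesssim r^{-k}$ for $k=1,2$. Then $\varphi=\chi\psi$ and $e$ satisfy \eqref{weights} with a fixed multiple of $r$ in place of $r$. Moreover
\[
R\lesssim\nu r^{-2}=\nu^{1-2\gamma},\qquad\av q\le\nu^\delta .
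\]
Lemma \ref{l:basic} gives $J^{25}M^{10}\lesssim\nu^{-\theta}$ for every $\theta>0$. By \eqref{gen2},
\[
\Big(\nu\int_{K\setminus\widetilde Z^\nu}|\nabla u|^2\Big)^{16}\lesssim\nu^{-\theta}\big(\nu^\delta+\nu^{1-2\gamma}\big).
\]
For small $\theta$ this is bounded by a positive power of $\nu$. Hence $\dim_\gamma(\nu|\nabla u|^2)\le D$.
\end{proof}

The remaining theorems need an estimate for a single entry of the gradient.

\begin{lemma}\label{l:entry}
Let $a,b$ be unit vectors, let $p\ge1$ and let $K$ be compact. Suppose that $\int_K|\delta_{\ell a}u\cdot b|^p\lesssim\ell^\zeta$ for $\ell\in(0,1]$. Then, for all $\lambda>0$ and $\ell\in(0,1]$,
\[
\nu\lambda^2\,|K\cap\{|b\cdot Aa|>\lambda\}|\lesssim\Big(\frac{\lambda\ell^2}{\nu}\Big)^{2/3}+\nu\lambda^{2-p}\ell^{\zeta-p}.
\]
\end{lemma}

\begin{proof}
Write $b\cdot Aa=f_1+f_2$ with $f_2=\ell^{-1}\delta_{\ell a}u\cdot b$. Then $\int_K|f_2|^p\lesssim\ell^{\zeta-p}$, while
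\[
|f_1(x,t)|\le\ell\int_0^1|\nabla^2u(x+\tau\ell a,t)|\,d\tau .
\]
Lemma \ref{l:basic}(iii), applied on a larger compact set, gives $\|\one_Kf_1\|_{4/3,\infty}\lesssim\ell\nu^{-5/4}$. The claim follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
Since $\zeta_p$ is affine and $\zeta_3=1$, H\"older's inequality gives $(B_{1/3})$. Hence $M\lesssim1$. Fix a compact set $K$.

We first show that the dissipation occurs at essentially one level of the vorticity. Set
\[
H=\frac{1-\kappa}3,\qquad\Lambda=\nu^{-\frac{1-H}{1+H}},\qquad y(\lambda)=\min\Big(\frac\lambda\Lambda,\frac\Lambda\lambda\Big).
\]
For $\lambda\ge1$ and $\tau\in(0,1]$, apply Lemma \ref{l:entry} to every entry of $A$ with $\ell=\tau(\nu/\lambda)^{1/2}$. We have
\[
4-p-\zeta_p=(3-p)(1+H),\qquad 2-p+\zeta_p=(3-p)(1-H).
\]
Therefore, for $p\in\{p_1,p_2\}$,
\[
\nu\lambda^2|K\cap\{|\omega|>\lambda\}|\lesssim\tau^{4/3}+\tau^{\zeta_p-p}\Big(\frac\lambda\Lambda\Big)^{(3-p)(1+H)/2}.
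\]
Use $p=p_1$ if $\lambda\le\Lambda$, and $p=p_2$ otherwise. The last term is then at most $\tau^{-p_2}y^{\theta_0}$, where $\theta_0=\frac12\min(3-p_1,p_2-3)$. The choice $\tau=y^{\theta_0/(2p_2)}$ shows that, for some $\theta>0$,
\begin{equation}\label{onelevel}
\nu\lambda^2|K\cap\{|\omega|>\lambda\}|\lesssim y(\lambda)^{\theta}\qquad\forall\,\lambda\ge1 .
\end{equation}

We next remove the logarithm. Fix $\varphi$ supported in $K$, and fix $e$ and $r$ satisfying \eqref{weights}. Then $R\to0$ as $\nu\to0$, so we may assume $MR\le1$. Combining \eqref{levels} and \eqref{onelevel}, and using $X_c\lesssim1$, we get
\[
\nu\lambda^2|\{|c\cdot\omega|>\lambda\}|\lesssim Y_c^{1/5}y(\lambda)^{\theta/2}+\frac{\nu\lambda_0^3}\lambda\qquad\forall\,\lambda\ge\lambda_0 .
\]
The integral $\int_0^\infty y^{\theta/2}\,d\lambda/\lambda$ is finite and independent of $\Lambda$. Hence, by \eqref{low},
\[
X_c\lesssim Y_c^{1/5}+(MR)^{2/3}.
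\]
Thus the hypotheses of Lemma \ref{l:chain} hold with $n=10$ and with $N$ independent of $\nu$, $\varphi$, $e$ and $r$. Letting $\nu\to0$, we find
\begin{equation}\label{nolog}
\Big(\int\varphi^2\,d\eps\Big)^{100}\le C_K\int\varphi^2\,\bar q(z,e(z))\,d\eps(z),
\end{equation}
where $C_K$ does not depend on $\varphi$ or $e$.

Finally, the limit of $\nu A\otimes A$ has a bounded density with respect to its trace $\eps$. So $\bar q(z,\cdot)$ is a polynomial of degree at most four with bounded Borel coefficients. In particular, it is bounded and Lipschitz in $e$, uniformly in $z$. Suppose that $\min_e\bar q(z,e)=0$ on a Borel set $Z$ with $\eps(Z)>0$. We may assume that $Z$ lies in the interior of $K$ relative to $\R^3\times(0,T]$.

Let $\delta>0$. Divide the unit sphere into finitely many small pieces, and use the inner regularity of $\eps$. This gives finitely many disjoint compact sets $Z_i\subset Z$ and unit vectors $a_i$ such that
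\[
\sum_i\eps(Z_i)\ge\tfrac12\eps(Z),\qquad\bar q(\cdot,a_i)\le\delta\ \text{ on }Z_i .
\]
Choose pairwise disjoint relatively open sets $O_i$ with $Z_i\subset O_i\subset K$ and $\sum_i\eps(O_i\setminus Z_i)\le\delta$. Put $e=a_i$ on $O_i$, and let $\varphi$ be supported in $\bigcup_iO_i$ and equal to $1$ on $\bigcup_iZ_i$. Then \eqref{nolog} gives $\eps(Z)^{100}\le C\delta$, with $C$ independent of $\delta$. This is a contradiction for small $\delta$.

The remaining assertions follow at once. For the last one, note that $|Ae|^2$, $|A^te|^2$ and $|Se|^2$ are the quadratic forms of $A^tA$, $AA^t$ and $S^2$ evaluated at $e$.
\end{proof}

\subsection{Absence of anomalous dissipation}

\begin{proof}[Proof of Theorem \ref{t:onsager}]
Suppose that $\|\delta_{\ell a}u\cdot b\|_{L^3(K)}\lesssim\ell^s$, and set $\beta=\frac{6s-2}{13-9s}\in(0,1]$. For $\lambda\ge1$, apply Lemma \ref{l:entry} with $p=3$, $\zeta=3s$ and $\ell=(\nu/\lambda)^{5/(13-9s)}$. The two terms are then equal, and
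\[
\nu\lambda^2|K\cap\{|b\cdot Aa|>\lambda\}|\lesssim(\nu/\lambda)^\beta .
\]
Use this bound above the level $\lambda_1=\nu^{(\beta-1)/(\beta+2)}\ge1$, and the trivial bound below it. We obtain
\[
\nu\int_K|b\cdot Aa|^2\lesssim\nu\lambda_1^2+(\nu/\lambda_1)^\beta\lesssim\nu^{\frac{3\beta}{\beta+2}}=\nu^{\frac{3s-1}{4-2s}} .
\]
In case (i) this bounds the surrogate $|Ae|^2$, and in case (ii) it bounds $|A^te|^2$. In case (iii) it bounds $|PSP|^2$, with $e$ normal to the given plane. Indeed, a quadratic form on a plane is determined by its values in three pairwise non-parallel directions. Since $\frac{3s-1}{4-2s}\le1$, inequality \eqref{main2} gives
\[
\Big(\nu\int\varphi^2|\nabla u|^2\Big)^{16}\lesssim|\log\nu|^{25}\,\nu^{\frac{3s-1}{4-2s}-10(1-3\sigma)} .
\]
The right-hand side tends to zero by \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
We may assume $\sigma\le\frac13$. The group is generated by a field $\xi(x)=b+Wx\not\equiv0$, with $W$ antisymmetric. Invariance means that $A\xi=Wu$. Where $\xi\neq0$, set $e=\xi/|\xi|$. If $\varphi$ is supported in this region, then $|Ae|\lesssim1$ on $\spt\varphi$, and \eqref{main2} gives
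\[
\Big(\nu\int\varphi^2|\nabla u|^2\Big)^{16}\lesssim|\log\nu|^{25}\,\nu^{1-10(1-3\sigma)}\longrightarrow0,
\]
because $\sigma>\frac3{10}$.

The zero set of $\xi$ is either empty or a line. A bounded piece of that line is covered by $O(\rho^{-1})$ open balls of radius $\rho$. By Lemma \ref{l:basic}(i), the dissipation in these balls during $[t_0,T]$ is $O(\rho+\nu)$. Let $\nu\to0$ and then $\rho\to0$.
\end{proof}

\appendix

\section{External forces and optimality}\label{s:force}

Forces enter Theorem \ref{t:general} only through $\nu\|\curl F\|_{L^1}$. In this generality, shear flows show that the logarithm cannot be dropped and that the exponent $\frac13$ cannot be lowered.

Fix $Q$, $K$ and $\varphi$, with $\varphi=1$ on some cylinder. Let $u=(0,0,w(x_1,t))$, with zero pressure and with force $F=(0,0,\partial_tw-\nu\partial_1^2w)$. Then $A\omega=0$. The surrogate $|PSP|^2$ vanishes for $e=e_3$, and the other four vanish for $e=e_2$. We build $w$ from pulses
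\[
b\,\chi\Big(\frac{t-t_*}{\tau}\Big)\sin(kx_1),\qquad 0\ne\chi\in C_c^\infty(0,1),\quad 0<b\le1,\quad k\gg1,
\]
with disjoint time supports inside the time interval of that cylinder. For one pulse,
\[
\av{|A|^2}\sim\nu k^2b^2\tau,\qquad\int_Q|\delta_hu|^3\lesssim b^3\tau\min(1,k|h|)^3,\qquad\nu\|\curl F\|_{L^1}\lesssim\nu kb\,(1+\nu k^2\tau).
\]

\emph{The exponent $\frac13$.} Let $\delta\in(0,\frac12)$. Take one pulse with $b=1$, $k=\nu^{\delta-1}$ and $\tau=\nu^{1-2\delta}$. Then
\[
\av{|A|^2}\sim1,\qquad M\lesssim\nu^{-\delta},\qquad R^{1/2}\lesssim\nu^\delta .
\]
So the two sides of \eqref{gen1} agree up to the factor $J^{5/2}$. Moreover, \eqref{B} holds with $3\sigma=\frac{1-2\delta}{1-\delta}$, which tends to $1$ as $\delta\to0$. Thus, for every $\sigma<\frac13$, there is anomalous dissipation with a vanishing surrogate and with $R$ bounded by a positive power of $\nu$.

\emph{The logarithm.} Let $n=\lfloor\frac1{10}\log_2(1/\nu)\rfloor$. For $j=1,\dots,n$, take pulses with
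\[
k_j=2^j\nu^{-4/5},\qquad b_j=n\nu k_j,\qquad\tau_j=b_j^{-3}k_j^{-1}.
\]
For small $\nu$ we have $b_j\le n\nu^{1/10}\le1$ and $\sum_j\tau_j\le\nu^{1/5}$. Each pulse dissipates an amount of order $1/n$, so $\av{|A|^2}\sim1$. On the other hand,
\[
\int_Q|\delta_hu|^3\lesssim\sum_jk_j^{-1}\min(1,k_j|h|)^3\lesssim|h|,\qquad\nu\|\curl F\|_{L^1}\lesssim n\nu^{1/5}+\frac1n .
\]
Hence $M\lesssim1$, $J\sim n$ and $R\lesssim J^{-2}$. Therefore \eqref{gen1} fails if $J^{5/2}$ is replaced by $o(J)$, and \eqref{gen2} fails if $J^{25}$ is replaced by $o(J^2)$.

\end{document}
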